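\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cv}{\mathcal{C}(v)}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title[Equality cases and stability for the Steiner rearrangement]{Equality cases and stability for the Steiner rearrangement in any codimension}
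\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the Sobolev extremals of the P\'olya--Szeg\H{o} inequality for the Steiner rearrangement in any codimension, without assumptions on the critical set or on the domain. We then bound the optimal modulus of stability from below and from above by two scalar problems of Poincar\'e type. The bounds match if the rearrangement is flat near the axis, and the weight in the upper bound is optimal in general. When the rearrangement is log-concave with bounded support, we obtain an explicit estimate with the sharp exponent, valid for arbitrary competitors.
\end{abstract}
\maketitle

\section{Introduction}

By the P\'olya--Szeg\H{o} inequality, convex Dirichlet-type integrals do not increase under Schwarz or Steiner rearrangement. To infer that the minimizers of a variational problem are symmetric, or that almost minimizers are almost symmetric, one must know what happens when equality holds or nearly holds.

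For the Schwarz rearrangement, Brothers and Ziemer \cite{BZ} proved that extremals are symmetric if the rearranged function has a negligible set of non-trivial critical points. General extremals were studied by Burchard and Ferone \cite{BF}, and a quantitative inequality is due to Cianchi, Esposito, Fusco and Trombetti \cite{CEFT}.

For the Steiner symmetrization of sets, sufficient conditions for the symmetry of the extremals of the perimeter inequality were found in \cite{CCF} and, in any codimension, in \cite{BCF}. In codimension one, Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} described all extremals through the barycenters of their sections; see also Perugini \cite{Pe}.

The Steiner rearrangement of functions was treated by Cianchi and Fusco \cite{CF} in codimension one and by Capriani \cite{Ca} in any codimension. Capriani's theorem says that an extremal is symmetric, up to a translation, under two kinds of hypotheses. Its gradient in the directions of symmetrization must vanish almost nowhere below the maximum of each section. Its domain must be bounded in those directions, with connected projection and with a boundary almost nowhere parallel to them. The closest quantitative result is that of Barchiesi, Capriani, Fusco and Pisante \cite{BCFP}, who assume that the function to be rearranged is log-concave. We know of no corresponding estimate for general Sobolev functions.

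Here we improve Capriani's theorem for Sobolev functions in two ways. First, we remove the hypotheses on the function and on the domain: we describe all extremals, and obtain a necessary and sufficient condition for their symmetry. Second, and this is our main purpose, we make the result quantitative. Given the rearrangement, we bound from both sides the largest asymmetry compatible with a given deficit, in terms of problems with a single scalar unknown. For log-concave rearrangements with bounded support we find the optimal exponent and an explicit constant, with no concavity assumption on the function itself.

It is natural to expect that the lower bound, which comes from sliding the level sets, always has the right order. We prove this when the rearrangement is flat near the axis and disprove it in general. When our two bounds have different orders, we do not determine the exact one. Nor do we treat $BV$ functions.

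As in \cite{BCF,CCDM}, we follow a center of the sections of the subgraph. Away from equality the barycenter is unsuitable, since a tiny remote component can displace it at almost no cost. We replace it by a robust center (an $M$-estimator, in statistical language), and bound pointwise the full gradients of this center and of the Fraenkel asymmetry of the sections by a density of the deficit. A related one-sided bound for the radial derivative of the Fraenkel asymmetry appears in the preprint \cite{Fr} on fractional rearrangement.

The results are stated in Section \ref{sec:states}, and Section \ref{sec:back} contains preliminary material. The pointwise estimate and the equality cases are proved in Section \ref{sec:eq}, the stability results in Section \ref{sec:stab}.

\section{Statement of the main results}\label{sec:states}

Let $1\le k<n$ and $m=n-k$, and write $z=(x,y)\in\R^m\times\R^k$. Fix an open set $O\subset\R^m$. Let $\W$ be the class of non-negative functions on $O\times\R^k$ that belong to $W^{1,1}(O'\times\R^k)$ for every open $O'\Subset O$. The functions considered in \cite{Ca}, extended by zero, are of this type, $O$ being the projection of their domain. For $u\in\W$ and $w=(x,t)\in U:=O\times(0,\infty)$ set
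\[
E_w:=\{y:u(x,y)>t\},\qquad \lambda(w):=|E_w|=:\omega_k\,r(w)^k ,
\]
where $\omega_k$ is the volume of the unit ball of $\R^k$. The \emph{Steiner rearrangement} $u^\sigma$ is the function whose sections $E_w$ are the balls $B(0,r(w))$. It belongs to $\W$, see \cite[Proposition 4.1]{Ca}.

Throughout, $f:\R^n\to[0,\infty)$ is strictly convex, $f(0)=0$, and $f(x,y)$ depends only on $x$ and $|y|$. We fix a \emph{profile}, that is, a function $v=v^\sigma\in\W$, not a.e.\ zero, with $\int f(\nabla v)\,dz<\infty$. For $u$ in $\Cv:=\{u\in\W:u^\sigma=v\}$ the \emph{deficit} and the \emph{asymmetry} are
\[
\Delta(u):=\int f(\nabla u)\,dz-\int f(\nabla v)\,dz,\qquad
\As(u):=\inf_{h\in\R^k}\int|u(x,y)-v(x,y-h)|\,dz .
\]
The P\'olya--Szeg\H{o} inequality reads $\Delta(u)\ge0$. We call $u$ an \emph{extremal} if $\Delta(u)=0$, and we call $v$ \emph{rigid} if all extremals in $\Cv$ are translates of $v$ in the $y$ variable.

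The functions $\lambda$ and $r$, the set $G:=\{r>0\}\subset U$ and the non-negative measure $\mu:=-D_t\lambda$ depend only on $v$. We call a measurable map $\phi:G\to\R^l$ \emph{regular} if, for every bounded Lipschitz $g:\R^{1+l}\to\R$, the function $\min\{\lambda,1\}\,g(r,\phi)$, extended by zero, belongs to $BV_{\rm loc}(U)$ and its derivative is absolutely continuous with respect to $\mu$. A regular map has an approximate gradient $\nabla\phi$ a.e.\ in $G$. It is \emph{admissible} if moreover
\begin{equation}\label{eq:nested}
|\phi(x,s)-\phi(x,t)|\le r(x,s)-r(x,t)\quad\text{for a.e.\ $(x,s,t)$ with $0<s<t$ and $(x,t)\in G$.}
\end{equation}
For $l=k$ this means that the balls $B(\phi,r)$ decrease as $t$ increases. Our first result is the counterpart, for functions and in any codimension, of \cite[Theorem 1.9]{CCDM}.

\begin{theorem}\label{thm:eq}
The extremals in $\Cv$ are in one-to-one correspondence with the admissible maps $b:G\to\R^k$ such that $\nabla b=0$ a.e., through the relation
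\[
E_w=B(b(w),r(w))\quad\text{up to null sets, for a.e.\ }w\in G .
\]
In particular, $v$ is rigid if and only if every admissible $\phi:G\to\R$ with $\nabla\phi=0$ a.e.\ is a.e.\ constant.
\end{theorem}

Remark \ref{rk:cap} shows how to recover \cite[Theorem 2.3]{Ca}.

We turn to stability. Let $1<p<\infty$ and
\[
\Theta(s,\tau):=\int_0^\tau(s+\rho)^{p-2}\rho\,d\rho .
\]
This function is convex in $\tau$ and comparable to $(s+\tau)^{p-2}\tau^2$. We assume that $f\in C^1$ and that, for some $\Lambda\ge1$ and all $\xi,\zeta\in\R^n$,
\begin{equation}\label{eq:f}
\Lambda^{-1}\Theta(|\xi|,|\zeta|)\le f(\xi+\zeta)-f(\xi)-\nabla f(\xi)\cdot\zeta\le\Lambda\,\Theta(|\xi|,|\zeta|).
\end{equation}
The model is $f(\xi)=|\xi|^p$. On the profile we require only that
\begin{equation}\label{eq:v}
v\in L^1(O\times\R^k)\quad\text{and, for some $R>0$,}\quad v=0\text{ for }|y|>R .
\end{equation}
The \emph{optimal modulus of stability} of $v$ is
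\[
\Mo(\delta):=\sup\{\As(u):u\in\Cv,\ \Delta(u)\le\delta\}.
\]

Given a regular $\phi:G\to\R$, define on $\{\nabla_yv\ne0\}$ the function $\hat\phi(z):=\phi(x,v(z))$ and the vector $\nabla\hat\phi:=(\nabla_x\phi,0)+\partial_t\phi\,\nabla v$, where $\nabla\phi$ is evaluated at $(x,v(z))$. For $0\le\beta\le1$ set
\begin{align*}
\osc\phi&:=\inf_{c\in\R}\int_{\{\nabla_yv\neq0\}}|\nabla_yv|\,\min\{|\hat\phi-c|,|y|\}\,dz,\\
Q_\beta(\phi)&:=\int_{\{\nabla_yv\neq0\}}\Theta\bigl(|\nabla v|,\ (|y|/R)^\beta\,|\nabla_yv|\,|\nabla\hat\phi|\bigr)\,dz .
\end{align*}
We call $\phi$ \emph{$\beta$-admissible} if \eqref{eq:nested} holds with its left-hand side multiplied by $(r(x,s)/R)^\beta$, and we put
\[
\Phi_\beta(\delta):=\sup\{\osc\phi:\ \phi\text{ is $\beta$-admissible},\ Q_\beta(\phi)\le\delta\}.
\]
For $p=2$ one has $Q_0(\phi)=\frac12\int|\nabla_yv|^2|\nabla\hat\phi|^2$, so a bound $\Phi_0(\delta)\le C\sqrt\delta$ is a weighted Poincar\'e inequality.

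\begin{theorem}\label{thm:stab}
Assume \eqref{eq:f} and \eqref{eq:v}. There are constants $c,C>0$, depending only on $n,p,\Lambda$, and a constant $K_v$, depending also on $v$, such that
\begin{equation}\label{eq:main}
c\,\Phi_0(\delta)\le\Mo(\delta)\le C\,\Phi_1(\delta)+K_v\sqrt\delta\qquad\text{for all }\delta\ge0,
\end{equation}
and $\sqrt\delta\le K_v\Phi_0(\delta)$ for $\delta\le1$. Moreover:
\begin{enumerate}
\item[(i)] if $\nabla_yv=0$ a.e.\ in $\{|y|<\rho\}$ for some $\rho>0$, then $\Mo/\Phi_0$ lies between two positive constants on $(0,1]$;
\item[(ii)] $\Mo(\delta)\to0$ as $\delta\to0$ if and only if $v$ is rigid.
\end{enumerate}
\end{theorem}

In (i) the profile may have plateaus and degenerate in any way for $|y|>\rho$. The problems $\Phi_0$ and $\Phi_1$ differ only by the factor $|y|/R$. In general this factor cannot be dropped from the upper bound, and its power cannot be lowered.

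\begin{proposition}\label{prop:neck}
Let $k\ge1$, $n=k+1$ and $f(\xi)=|\xi|^2$. There is a Lipschitz profile satisfying \eqref{eq:v} such that $\limsup_{\delta\to0}\Mo(\delta)/\Phi_\beta(\delta)=\infty$ for every $\beta\in[0,1)$.
\end{proposition}

For log-concave profiles the estimate becomes explicit.

\begin{theorem}\label{thm:log}
Assume \eqref{eq:f}. Suppose that $v$, extended by zero, is log-concave on $\R^n$ and that $\Omega:=\{v>0\}$ has finite diameter $d$. Then every $u\in\Cv$ satisfies
\begin{equation}\label{eq:log}
\As(u)\le C\,d\,|\Omega|^{1-\frac1p}\,\|\nabla v\|_p\left(\frac{\Delta(u)}{\|\nabla v\|_p^p}\right)^{1/\max\{2,p\}},
\end{equation}
where $C$ depends only on $n,p,\Lambda$. The exponent is optimal for every $p$. If $p\le2$, it is optimal for each single $v$.
\end{theorem}

For the Dirichlet integral this is $\As(u)\le C(n)\,d\sqrt{|\Omega|\,\Delta(u)}$. The constant does not involve the eccentricity of $\Omega$, and $u$ may have unbounded support and disconnected level sets. By the Brunn--Minkowski inequality, the theorem applies in particular to log-concave $u$ with bounded support.

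\section{Background}\label{sec:back}

We refer to \cite{AFP} for $BV$ functions. Recall that their approximate gradient exists a.e.\ and is the density of the absolutely continuous part of the derivative. Its components agree a.e.\ with the derivatives of the restrictions to lines \cite[Theorems 3.83 and 3.107]{AFP}. We also use the following two results.

\begin{theorem}[Alberti \cite{Al}]\label{thm:alberti}
If $F\in BV_{\rm loc}(U;\R^2)$, the matrix $D^sF/|D^sF|$ has rank one $|D^sF|$-a.e.
\end{theorem}

For $E\subset\R^k$ with $0<|E|<\infty$, let $r(E):=(|E|/\omega_k)^{1/k}$. The Fraenkel asymmetry of $E$ is $\alpha(E):=\min_h|E\triangle B(h,r(E))|/|E|\in[0,2]$.

\begin{theorem}[Fusco, Maggi and Pratelli \cite{FMP}]\label{thm:fmp}
There is $c=c(k)>0$ such that $\Per(E)\ge k\omega_kr(E)^{k-1}\bigl(1+c\,\alpha(E)^2\bigr)$.
\end{theorem}

For $k=1$ this is elementary, since a set which is not an interval has perimeter at least $4$.

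Let $u\in\Cv$ and let $S:=\{(z,t):0<t<u(z)\}$. In $\{t>0\}$, the measure $D\chi_S$ is the image of $(\nabla u,-1)\chi_{\{u>0\}}\,dz$ under $z\mapsto(z,u(z))$. Hence $\mu$ is the image of $\chi_{\{u>0\}}\,dz$ under $z\mapsto(x,u(z))$. By disintegration,
\[
\int_{\{u>0\}}g\,dz=\int_U\av{g}\,d\mu ,
\]
where $\av g(x,t)$ is the mean of $g(x,\cdot)$ with respect to a probability measure on $\{u(x,\cdot)=t\}$. The formula for $D\chi_S$, the coarea formula in $y$, and integration by parts against $Z\in C^1_c(\R^k;\R^k)$ give, respectively,
\begin{equation}\label{eq:ident}
D_x\lambda=\av{\nabla_xu}\,\mu,\qquad \Per(E_w)\,dw=\av{|\nabla_yu|}\,\mu,\qquad
\Bigl(\int_{E_w}\dv Z\Bigr)dw=-\av{Z\cdot\nabla_yu}\,\mu .
\end{equation}

There are Borel functions $A$ and $a$ on $U$ such that, a.e.\ in $\{v>0\}$,
\[
\nabla_xv(z)=A(x,v(z)),\qquad |\nabla_yv(z)|=a(x,v(z)).
\]
Indeed, write $v=V(x,|y|)$ and take a dense sequence of radii $\rho_j$ with $V(\cdot,\rho_j)\in W^{1,1}_{\rm loc}(O)$. On $\{v=V(x,\rho_j)\}$ we have $\nabla v=(\nabla_xV(x,\rho_j),0)$ a.e. Off these sets, $|y|=r(x,v(z))$ by monotonicity of $V(x,\cdot)$.

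Put $P:=k\omega_kr^{k-1}\chi_G$, so that $Pr=k\lambda$. Applying \eqref{eq:ident} to $v$ we get
\[
D\lambda=(A,-1)\,\mu,\qquad P\,dw=a\,\mu .
\]
Thus $a>0$ a.e.\ in $G$. The singular part of $\mu$ is its restriction to $N:=\{a=0\}$, and $\mu=(P/a)\,dw$ off $N$. The operators
\[
X:=\nabla_x+A\,\partial_t,\qquad Y:=-a\,\partial_t
\]
satisfy $Xr=0$ and $Yr=1$ a.e.\ in $G$. With $|\nabla\phi|_v^2:=|X\phi|^2+|Y\phi|^2$ and $\xi:=(A,ae_1)$, where $e_1\in\R^k$ is the first coordinate vector, we have
\[
\osc\phi=\inf_c\int_GP\min\{|\phi-c|,r\}\,dw,\qquad
Q_\beta(\phi)=\int_{U\setminus N}\Theta\bigl(|\xi|,(r/R)^\beta a|\nabla\phi|_v\bigr)\,d\mu .
\]

Returning to $u$, set $\zeta(z):=(\nabla_xu,|\nabla_yu|e_1)-\xi(x,u(z))$. Let $\alpha(w):=\alpha(E_w)$ on $G$ and $\alpha:=0$ elsewhere. Since $\nabla u=0$ a.e.\ in $\{u=0\}$, \eqref{eq:ident} and Theorem \ref{thm:fmp} yield
\begin{equation}\label{eq:deficit}
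\Delta(u)=\int_U\bigl(\av{f(\xi+\zeta)}-f(\xi)\bigr)\,d\mu,\qquad
\av\zeta=(0,\vartheta e_1),\qquad \vartheta\ge c\,a\alpha^2 .
\end{equation}
Here $\vartheta=(a/P)(\Per(E_w)-P)$ off $N$ and $\vartheta=0$ on $N$. The local distance from equality will be measured by
\[
\gamma:=\av{|\zeta|}+a\alpha,\qquad\text{and by}\qquad\Gamma:=\gamma/a\ge\alpha\quad\text{a.e.\ in }G .
\]

Finally, $\int|u-v(x,y-h)|\,dz=\int_G|E_w\triangle B(h,r)|\,dw$, and
\begin{equation}\label{eq:balls}
c\,P\min\{|h-h'|,r\}\le|B(h,r)\triangle B(h',r)|\le C\,P\min\{|h-h'|,r\}.
\end{equation}

\section{The equality cases}\label{sec:eq}

In this section constants depend only on $n$, unless otherwise stated. For $0<|E|<\infty$ we define the \emph{center} $b(E)\in\R^k$ as the unique solution of
\[
\int_E\arctan\frac{y_i-b_i(E)}{r(E)}\,dy=0,\qquad i=1,\dots,k .
\]
For a ball it is the usual center.

\begin{lemma}\label{lem:center}
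For all sets $E,F$ of finite positive measure,
\begin{equation}\label{eq:c1}
|F\triangle B(b(F),r(F))|\le C\alpha(F)|F|,\qquad |\alpha(E)-\alpha(F)|\le4\frac{|E\triangle F|}{|F|}.
\end{equation}
There is $\alpha_0>0$ such that, if $\alpha(F)\le\alpha_0$, then also
\begin{gather}
\min\Bigl\{\frac{|s-b_i(F)|}{r(F)},1\Bigr\}\le\frac C{|F|}\Bigl|\int_F\arctan\frac{y_i-s}{r(F)}\,dy\Bigr|\quad\text{for all }s\in\R,\label{eq:c2}\\
\min\Bigl\{\frac{|b(E)-b(F)|}{r(F)},1\Bigr\}\le C\frac{|E\triangle F|}{|F|}.\label{eq:c3}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $B=B(0,1)$ is an optimal ball for $\alpha(F)$. The function $I_F(s):=\int_F\arctan(y_i-s)\,dy$ is decreasing, and $I_F-I_B$ and its derivative are bounded by $2|F\triangle B|$. Also $I_B(0)=0$, and $I_B'\le-2\kappa$ on $[-2,2]$ for some $\kappa>0$. So if $\alpha(F)\le\alpha_0$ with $\alpha_0$ small, then $I_F'\le-\kappa$ on $[-2,2]$ and $|b_i(F)|\le C\alpha(F)\le1$. This gives \eqref{eq:c2} and the first inequality in \eqref{eq:c1}, which is trivial for $\alpha(F)>\alpha_0$. The second one holds because $E\mapsto|E|\alpha(E)$ is $2$-Lipschitz for the distance $|E\triangle F|$.

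For $s=b_i(E)$, subtract from the integral in \eqref{eq:c2} the one defining $b_i(E)$. The difference is at most
\[
2|E\triangle F|+|E\cap F|\,\bigl|\log(r(E)/r(F))\bigr|\le C|E\triangle F|
\]
in absolute value, and \eqref{eq:c3} follows.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $u\in\Cv$. Let $H$ be a real function on a family $\mathcal F$ of sets of finite measure, with $|H(E)-H(F)|\le L|E\triangle F|$. Then $H(E_w)$ coincides on $\{w:E_w\in\mathcal F\}$ with a function $\bar H\in BV_{\rm loc}(U)$ such that $D\bar H\ll\mu$ and $|X\bar H|\le LP\Gamma$ a.e.\ in $G$.
\end{lemma}

\begin{proof}
Extend $H$ to all sets of finite measure, keeping its Lipschitz constant, and let $\bar H(w):=H(E_w)$. For $e\in\R^{m+1}$ we have $|\bar H(w+se)-\bar H(w)|\le L|E_{w+se}\triangle E_w|$. Integrating against a non-negative test function, and using the translation estimate for the $BV$ function $\chi_S$, we obtain as $s\to0$
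\[
|D_e\bar H|\le L\,\av{|e\cdot(\nabla_xu,-1)|}\,\mu .
\]
Hence $\bar H\in BV_{\rm loc}(U)$ and $D\bar H\ll\mu$. At a.e.\ point of $G$ we get $|e\cdot\nabla\bar H|\le L(P/a)\av{|e\cdot(\nabla_xu,-1)|}$ for all rational $e$, and so for all $e$. Take $e=(e',A\cdot e')$ with $|e'|=1$.
\end{proof}

The next proposition is the core of the paper. We write $b(w):=b(E_w)$ and $\eta(s):=\min\{(2s/\alpha_0-1)^+,1\}$.

\begin{proposition}\label{prop:core}
Let $u\in\Cv$. The functions $r$, $\alpha$ and $(1-\eta(\alpha))\psi(b)$, with $\psi$ bounded and Lipschitz, are regular. If $\alpha=0$ a.e., then $b$ is regular. Moreover,
\begin{equation}\label{eq:core}
r|\nabla\alpha|_v\le C\Gamma\quad\text{a.e.\ in }G,\qquad
|\nabla b|_v\le C\Gamma\quad\text{a.e.\ in }G\cap\{\alpha<\alpha_0\}.
\end{equation}
\end{proposition}

\begin{proof}
\step1 Let $J$ be one of the set functions $r$, $\alpha$, $(1-\eta(\alpha))\psi(b)$, or the function $b$ restricted to balls. By \eqref{eq:c1} and \eqref{eq:c3},
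\[
\min\{|E|,|F|,1\}\,\min\{|r(E)-r(F)|+|J(E)-J(F)|,1\}\le C_J|E\triangle F| .
\]
So for bounded Lipschitz $g$ the function $\min\{|E|,1\}\,g(r(E),J(E))$, set to zero on null sets, is Lipschitz. Lemma \ref{lem:lip} now gives the assertions on regularity.

Since $L^1(\R^k)$ is separable, the sets of finite positive measure can be covered by countably many families with diameter small compared to the measure of their members. On each family, $\alpha$ has Lipschitz constant at most $C/|E|$, and the restriction of $b$ to $\{\alpha\le\alpha_0\}$ has Lipschitz constant at most $Cr(E)/|E|$, where $E$ is any member. By Lemma \ref{lem:lip} and the locality of approximate gradients, $r|X\alpha|\le C\Gamma$ and $|Xb|\le C\Gamma$ on the sets indicated in \eqref{eq:core}.

\step2 To estimate the $Y$ derivatives, fix $x$ outside a null set and write $E_t:=E_{x,t}$. For a.e.\ $t$ with $(x,t)\in G$ we have $\partial_tr=-1/a$ in the classical sense. For a.e.\ such $t$ we also have, for all $Z\in C_c^\infty(\R^k;\R^k)$,
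\begin{equation}\label{eq:leb}
\lim_{s\to0}\frac1{|s|}\int_{\{u(x,\cdot)\in J_s\}}|1+Z\cdot\nabla_yu|\,dy=\frac Pa\av{|1+Z\cdot\nabla_yu|},\qquad
\int_{E_t}\dv Z=-\frac Pa\av{Z\cdot\nabla_yu},
\end{equation}
where $J_s$ is the closed interval between $t$ and $t+s$. Indeed, differentiation of measures and \eqref{eq:ident} give this for a countable $C^1$-dense set of fields. It extends to all $Z$ whenever the image of $|\nabla_yu|\,dy$ under $u(x,\cdot)$ has finite density at $t$. We fix such a $t$, and from now on $a,P,r,\Gamma$ denote the values at $(x,t)$.

Let $\Psi_\tau$ be the flow of $Z$. The measure $(\partial_s-a^{-1}Z\cdot\nabla_y)\chi_{E_s}(y)$ is the image of $-(1+a^{-1}Z\cdot\nabla_yu)\,dy$ under the graph map of $u(x,\cdot)$. Integrating along the flow lines, we get
\[
|E_{t+a\tau}\triangle\Psi_{-\tau}(E_t)|\le(1+O(|\tau|))\int_{\{u(x,\cdot)\in J_{a\tau}\}}|1+a^{-1}Z\cdot\nabla_yu|\,dy
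=|\tau|\frac Pa\av{|a+Z\cdot\nabla_yu|}+o(\tau).
\]

Let $B=B(h,r)$ be either an optimal ball for $\alpha(E_t)$ or the ball centered at $b(E_t)$. In both cases $|E_t\triangle B|\le CPr\alpha$. Choose $Z$ radial about $h$, equal to $(y-h)/|y-h|$ near $\partial B$, with $|Z|\le1$ and $|\nabla Z|\le C/r$. Since $\int_B\dv Z=P$,
\[
\av{|\nabla_yu|+Z\cdot\nabla_yu}=\frac aP\Bigl(\Per(E_t)-\int_{E_t}\dv Z\Bigr)\le\vartheta+Ca\alpha\le C\gamma .
\]
The function averaged on the left is non-negative, and $\av{|a-|\nabla_yu||}\le\gamma$. Hence $\av{|a+Z\cdot\nabla_yu|}\le C\gamma$.

For small $\tau$ we have $\Psi_{-\tau}(B)=B(h,r-\tau)$, while $r_\tau:=r(x,t+a\tau)=r-\tau+o(\tau)$. Therefore the functions $g_\tau:=\chi_{E_{t+a\tau}}-\chi_{B(h,r_\tau)}$ satisfy
\begin{equation}\label{eq:transport}
\|g_\tau-g_0\circ\Psi_\tau\|_1\le CP\Gamma|\tau|+o(\tau),\qquad\|g_0\|_1\le CPr\Gamma .
\end{equation}

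\step3 The Jacobian of $\Psi_\tau$ differs from $1$ by at most $C|\tau|/r$. If $B$ is optimal, \eqref{eq:transport} gives, for $\tau$ of either sign,
\[
(\lambda\alpha)(x,t+a\tau)\le\|g_\tau\|_1\le(\lambda\alpha)(x,t)+CP\Gamma|\tau|+o(\tau).
\]
Thus $|Y(\lambda\alpha)|\le CP\Gamma$ a.e. As $Y\lambda=P$, it follows that $r|Y\alpha|\le C\Gamma$.

Now let $\alpha(E_t)<\alpha_0$ and $h=b(E_t)$, and put $\psi_\tau(y):=\arctan((y_i-h_i)/r_\tau)$. Then $\int\psi_0g_0=0$ and $|\psi_\tau\circ\Psi_{-\tau}-\psi_0|\le C|\tau|/r$ for small $\tau$. By \eqref{eq:transport} and a change of variables,
\[
\Bigl|\int_{E_{t+a\tau}}\psi_\tau\Bigr|=\Bigl|\int\psi_\tau g_\tau\Bigr|\le CP\Gamma|\tau|+o(\tau).
\]
Since $\alpha(E_{t+a\tau})<\alpha_0$ for small $\tau$, \eqref{eq:c2} gives $|b(E_{t+a\tau})-b(E_t)|\le C\Gamma|\tau|+o(\tau)$. Hence $|Yb|\le C\Gamma$.
\end{proof}

Conversely, one can build a Sobolev function from its centers.

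\begin{lemma}\label{lem:build}
Let $b:G\to\R^k$ be admissible, with $|Yb|\le1/2$ a.e.\ and $\int_{O'\times(0,\infty)}P|Xb|\,dw<\infty$ for all $O'\Subset O$. Then there is $u\in\Cv$ with $E_w=B(b(w),r(w))$ for a.e.\ $w\in G$. For a.e.\ $z\in\{u>0\}$, at the point $w=(x,u(z))$, we have $\zeta=0$ if $w\in N$ and $|\zeta|\le2a|\nabla b|_v$ otherwise.
\end{lemma}

\begin{proof}
Let $u(x,y):=\int_0^\infty\chi_{B(b(x,t),r(x,t))}(y)\,dt$. By \eqref{eq:nested}, $u$ has the required sections. The measure $\nu:=-D_t\chi_S$ is the image of $\chi_{\{u>0\}}\,dz$ under the graph map, and it projects onto $\mu$. We have to compute $D_z\chi_S$.

For $\psi\in C^1_c(\R^k)$ let $I(w):=\int_{E_w}\psi$. This function has the form $\min\{\lambda,1\}\,g(r,b)$ with $g$ bounded and Lipschitz. So $I\in BV_{\rm loc}(U)$ and $DI\ll\mu$. Furthermore, $-D_tI$ is the projection of $\psi\nu$. Since $D\lambda=(A,-1)\mu$, Theorem \ref{thm:alberti} applied to $(\lambda,I)$ gives
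\begin{equation}\label{eq:sing}
D_xI=-A\,D_tI\quad\text{on }N .
\end{equation}
Off $N$ the measure $DI$ is absolutely continuous. With $d\theta$ the uniform probability on the unit sphere of $\R^k$, the chain rule gives
\begin{equation}\label{eq:ac}
YI=P\int\psi(b+r\theta)(1+\theta\cdot Yb)\,d\theta,\qquad XI=P\int\psi(b+r\theta)\,\theta\cdot Xb\,d\theta .
\end{equation}
By the first formula, the part of $\nu$ over $U\setminus N$ is the image of $(P/a)(1+\theta\cdot Yb)\,d\theta\,dw$ under $y=b+r\theta$. Define, $\nu$-a.e.,
\[
F:=(A,0)\quad\text{over }N,\qquad
F:=\Bigl(A+\frac{a\,\theta\cdot Xb}{1+\theta\cdot Yb},\ \frac{-a\theta}{1+\theta\cdot Yb}\Bigr)\quad\text{over }U\setminus N .
\]
Testing with products of a function of $w$ and a function of $y$, we find $D_z\chi_S=F\nu$. For the $x$ components this follows from \eqref{eq:sing}, \eqref{eq:ac} and $\nabla_x=X+(A/a)Y$. For the $y$ components it is the divergence theorem on balls.

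By our assumptions, $F$ is $\nu$-integrable over $\{x\in O'\}$ for every $O'\Subset O$. We may thus integrate the identity in $t$, and conclude that $u\in\W$ with $\nabla u(z)=F(z,u(z))$ on $\{u>0\}$. The bound on $\zeta$ follows from the formula for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
The function $s\mapsto f(A,se_1)$ is strictly increasing on $[0,\infty)$. By \eqref{eq:deficit} and Jensen's inequality,
\[
\av{f(\xi+\zeta)}\ge f(A,(a+\vartheta)e_1)\ge f(\xi).
\]
If $\Delta(u)=0$, both inequalities are equalities $\mu$-a.e. Then $\vartheta=0$, so $\alpha=0$ a.e.\ in $G$, and $\av{|\zeta|}=0$ by strict convexity. Hence the sections are balls and $\Gamma=0$. By Proposition \ref{prop:core}, $b$ is regular and $\nabla b=0$. It satisfies \eqref{eq:nested} because the sections decrease in $t$.

Conversely, if $b$ is admissible and $\nabla b=0$, Lemma \ref{lem:build} gives $u\in\Cv$ with $\zeta=0$, so that $\Delta(u)=0$.

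Finally, $u$ is a translate of $v$ exactly when $b$ is constant. The last assertion follows because the components of an admissible map are admissible, and $\phi e_1$ is admissible whenever $\phi$ is.
\end{proof}

\begin{remark}\label{rk:cap}
Let $u$ be an extremal on a domain $\Omega$ satisfying all the hypotheses of \cite[Theorem 2.3]{Ca}. The condition on $\nabla_yu$ implies that $u>0$ a.e.\ in $\Omega$. By the coarea formula, it also implies that $r(x,\cdot)$ is locally absolutely continuous where it is positive. So \eqref{eq:nested} and $\nabla b=0$ show that $b$ does not depend on $t$, and $b(x)$ is the barycenter of $\Omega_x$. The conditions on $\Omega$ make $|\Omega_x|$ and $\int_{\Omega_x}y\,dy$ locally Sobolev functions, and the first is locally bounded away from zero. Hence $b\in W^{1,1}_{\rm loc}(O)$. As $O$ is connected, $b$ is constant.
\end{remark}

\section{The stability estimates}\label{sec:stab}

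From now on \eqref{eq:f} is in force, and constants may depend on $n,p,\Lambda$. Note that $f$ is comparable to $|\cdot|^p$.

\begin{lemma}\label{lem:gamma}
Every $u\in\Cv$ satisfies
\[
\int_U\Theta(|\xi|,\gamma)\,d\mu+\int_G|\xi|^{p-2}aP\alpha^2\,dw\le C\Delta(u).
\]
\end{lemma}

\begin{proof}
By symmetry $\nabla_yf(A,0)=0$. So, where $a>0$, convexity and \eqref{eq:f} give
\[
a\,\partial_{y_1}f(\xi)\ge f(\xi)-f(A,0)\ge\Lambda^{-1}\Theta(|A|,a)\ge c|\xi|^{p-2}a^2 .
\]
As $a\alpha\le2|\xi|$, the quantities $|\xi|^{p-2}a^2\alpha^2$ and $\Theta(|\xi|,a\alpha)$ are comparable. By \eqref{eq:f}, \eqref{eq:deficit} and Jensen's inequality,
\[
\av{f(\xi+\zeta)}-f(\xi)\ge\vartheta\,\partial_{y_1}f(\xi)+\Lambda^{-1}\av{\Theta(|\xi|,|\zeta|)}
\ge c\,\Theta(|\xi|,a\alpha)+c\,\Theta(|\xi|,\av{|\zeta|}).
\]
Integrate with respect to $\mu$ and use $\Theta(s,2\tau)\le C\Theta(s,\tau)$.
\end{proof}

By \eqref{eq:balls} and \eqref{eq:c1}, every $u\in\Cv$ also satisfies
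\begin{equation}\label{eq:split}
\As(u)\le C\int_G\lambda\alpha\,dw+C\inf_h\int_GP\min\{|b-h|,r\}\,dw .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We use repeatedly that $\osc(\kappa\phi)\ge\kappa\osc\phi$ and $Q_\beta(\kappa\phi)\le\kappa Q_\beta(\phi)$ for $0<\kappa\le1$.

\step1 We prove the lower bound. Let $\phi$ be admissible with $Q_0(\phi)\le\delta$, and let $b:=\phi e_1/(2\Lambda)$. By \eqref{eq:nested}, $|Yb|\le1/2$. Since $\tau^p\le C(\Theta(s,\tau)+s^p)$, we have $a|Xb|\in L^p(\mu)$. By \eqref{eq:v}, $\mu(O'\times(0,\infty))<\infty$ for $O'\Subset O$, so Lemma \ref{lem:build} applies. The sections of the resulting $u$ are balls, whence $\av\zeta=0$. Then \eqref{eq:f} and \eqref{eq:deficit} give
\[
\Delta(u)\le\Lambda\,Q_0(\phi/\Lambda)\le\delta .
\]
By \eqref{eq:balls}, $\As(u)\ge c\osc\phi$. Thus $\Mo(\delta)\ge c\,\Phi_0(\delta)$.

For $0<\kappa\le1$ the function $\kappa r$ is admissible, and $Q_0(\kappa r)\le C\kappa^2\|\nabla v\|_p^p$. Also $\osc r>0$, because $r$ is not constant. It follows that $\sqrt\delta\le K_v\Phi_0(\delta)$ for $\delta\le1$.

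\step2 Let $u\in\Cv$ with $\Delta(u)\le\delta$. The measure $\lambda\,dw$ has finite mass $\|v\|_1$; let $h_i$ and $\alpha_*$ be medians of $b_i$ and $\alpha$ with respect to it. Let $T$ be the truncation at $\pm2R$, and set
\[
\phi_0:=R\alpha,\qquad\phi_i:=(1-\eta(\alpha))\,T(b_i-h_i),\quad i=1,\dots,k .
\]
By Proposition \ref{prop:core} and $r\le R$, these functions are regular and satisfy $(r/R)\,a|\nabla\phi_i|_v\le C\gamma$. For $s<t$, with $E:=E_{x,s}\supset F:=E_{x,t}$, we have
\[
|\phi_i(x,s)-\phi_i(x,t)|\le CR\,\frac{|E\setminus F|}{|E|}\le CR\,\frac{r(x,s)-r(x,t)}{r(x,s)} .
\]
The first inequality is trivial if $|F|\le|E|/2$, and otherwise follows from \eqref{eq:c1} and \eqref{eq:c3}. Hence, for a small constant $c$, the function $c\phi_i$ is $1$-admissible and, by Lemma \ref{lem:gamma}, $Q_1(c\phi_i)\le\delta$. Therefore
\begin{equation}\label{eq:osc}
\osc\phi_i\le C\Phi_1(\delta),\qquad i=0,\dots,k .
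\end{equation}

\step3 We estimate the two terms in \eqref{eq:split}. As $0\le\alpha\le2$ and a median minimizes the mean deviation, $\int\lambda|\alpha-\alpha_*|\le2\osc\phi_0$. Let $e_v$ be the infimum of $\int_{G'}|\xi|^{p-2}aP\,dw$ over the sets $G'\subset G$ with $\int_{G'}\lambda\ge\|v\|_1/2$. It is positive, because the integrand is positive a.e.\ and $\lambda$ is integrable. Taking $G'=G\cap\{\alpha\ge\alpha_*\}$ in Lemma \ref{lem:gamma}, we get $\alpha_*^2e_v\le C\delta$. Thus
\begin{equation}\label{eq:alpha}
\int_G\lambda\alpha\,dw\le C\Phi_1(\delta)+C\|v\|_1\sqrt{\delta/e_v}.
\end{equation}

Next we claim that $\osc b_i\le2\osc T(b_i-h_i)$. If $|c|\le R$, then
\[
\min\{|T(b_i-h_i)-c|,r\}=\min\{|b_i-h_i-c|,r\}.
\]
If $|c|>R$, the left-hand side equals $r$ on a set carrying half of the mass of $\lambda\,dw$. Its integral against $P$ is then at least $\frac k2\|v\|_1\ge\frac12\osc b_i$. This proves the claim.

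Since $\phi_i=T(b_i-h_i)$ where $\alpha\le\alpha_0/2$, we deduce $\osc b_i\le2\osc\phi_i+C\int\lambda\alpha$. The infimum in \eqref{eq:split} is at most $\sum_i\osc b_i$. So \eqref{eq:osc} and \eqref{eq:alpha} give the upper bound in \eqref{eq:main}.

Under the assumption in (i), $r\ge\rho$ on $G$. If $\phi$ is $1$-admissible, then $\rho\phi/R$ is admissible and $Q_0(\rho\phi/R)\le Q_1(\phi)$. Hence $\Phi_1\le(R/\rho)\Phi_0$, and (i) follows.

\step4 We prove (ii) by a concentration-compactness argument in the spirit of \cite{Li}. If $v$ is not rigid, then $\Mo(0)>0$. Let $v$ be rigid and let $u_j\in\Cv$ satisfy $\Delta(u_j)\to0$. It suffices to show that $\As(u_j)\to0$ along a subsequence. By Lemma \ref{lem:gamma} we may assume that the sections $E^j_w$ of $u_j$ satisfy $\alpha(E^j_w)\to0$ for a.e.\ $w\in G$.

Choose a ball $O'\Subset O$ and $t>0$ with $\int_{O'}\lambda(x,t)\,dx>0$. For each cube $Q$ of the unit grid of $\R^k$, let $m_{j,Q}:=|\{u_j>t\}\cap(O'\times Q)|$. The sum $\sum_Qm_{j,Q}$ is a positive constant. By \eqref{eq:v} and H\"older's inequality, $u_j$ is bounded in $W^{1,1}(O'\times\R^k)$. So the Sobolev inequality on the sets $O'\times Q$ bounds $\sum_Qm_{j,Q}^{1-1/n}$, and $\max_Qm_{j,Q}$ stays away from zero.

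After translating and passing to a subsequence, $u_j\to u$ in $L^1_{\rm loc}$ and $\nabla u_j\rightharpoonup\nabla u$ in $L^p$, where $0\ne u\in\W$. We may also assume that $E^j_w\to E_w$ locally in measure for a.e.\ $w$. Then $E_w$ is either null or a ball of radius $r(w)$. In the latter case no mass escapes to infinity, at that level or at the higher ones with the same $x$. It follows that $u^\sigma=\chi_I(x)v$ for some measurable $I\subset O$.

Thus $\chi_Iv$ and $(1-\chi_I)v$ belong to $\W$, and $\chi_I(x)v(x,y-e_1)+(1-\chi_I(x))v(x,y)$ is an extremal. Since $\chi_Iv\ne0$, rigidity forces $u^\sigma=v$. Then $\|u\|_1=\|u_j\|_1$, so $u_j\to u$ in $L^1$. By lower semicontinuity $u$ is an extremal, hence a translate of $v$. Therefore $\As(u_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The main point is the inequality
\begin{equation}\label{eq:L1}
\inf_h\int_GP\min\{|b-h|,r\}\,dw\le C\,d\int_GP\Gamma\,dw .
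\end{equation}

\step1 Use the coordinates $(x,s)$ with $t=e^{-s}$. By log-concavity, $G$ becomes an open convex set, up to a null set, on which $r$ is concave and $0<r\le d$. The measure $P\,dw$ has the bounded log-concave density $q:=Pe^{-s}$. As $\lambda$ is locally Lipschitz in $G$, bounded regular functions belong to $W^{1,1}_{\rm loc}(G)$.

Inequality \eqref{eq:L1} is homogeneous in the measure, so we may normalize $\sup q=1$. By John's theorem, we may also choose affine coordinates in which the bounded convex set $K:=\{q>1/2\}$ satisfies $B_2\subset K\subset B_{2(m+1)}$, the balls being centered at the origin.

Fix $w_0\in B_1$ and a unit vector $e$. The point $w_0+\tau e$ lies in $G$ for $-1<\tau<\tau^*$, where $\tau^*\in(1,\infty]$ is the exit time. We regard all functions as functions of $\tau$, and put $\ell:=|x'|+|r'|$. For $0\le\tau\le\tau_1<\tau^*$ we claim that
\begin{equation}\label{eq:ray}
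\frac{r(\tau_1)}{r(\tau)}\le1+\tau_1-\tau,\qquad
\ell(\tau)\min\{1,\tau^*-\tau\}\le2d,\qquad
q(\tau_1)\le Cq(\tau)e^{-c(\tau_1-\tau)} .
\end{equation}
The first two bounds hold because $r$ is positive and concave on $(-1,\tau^*)$, and $|x'|\le d$.

For the third, pick $\bar w$ with $q(\bar w)\ge9/10$. If $|w|\ge15(m+1)$, then $(3\bar w+w)/4\notin K$. So $q(\bar w)^3q(w)\le1/16$, and $q(w)<1/4$. With $L:=16(m+1)$ we therefore have $q(L)\le q(0)/2$, and by concavity the slope of $\log q$ is at most $-(\log2)/L$ beyond $L$. Together with $q(\tau)\ge\min\{q(0),q(\tau_1)\}\ge q(\tau_1)/2$, this proves the claim.

\step2 Along the ray, $\phi'=X\phi\cdot x'+Y\phi\,r'$ for Sobolev functions $\phi$. For a.e.\ $w_0$, $e$ and $\tau_1$ we deduce
\[
\min\{|b(\tau_1)-b(0)|,r(\tau_1)\}\le C\,r(\tau_1)\alpha(w_0)+C\int_0^{\tau_1}\Bigl(1+\frac{r(\tau_1)}{r(\tau)}\Bigr)\Gamma\ell\,d\tau .
\]
Indeed, suppose that $\alpha<\alpha_0/2$ on $[0,\tau_1]$. By Proposition \ref{prop:core}, the truncations of $b$ are then absolutely continuous on this interval, with derivative bounded by $C\Gamma\ell$. Otherwise \eqref{eq:core} gives $\alpha_0/2\le\alpha(w_0)+C\int_0^{\tau_1}\Gamma\ell/r\,d\tau$, and the inequality holds as well.

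Multiply by $q(\tau_1)\tau_1^m$ and integrate in $\tau_1$ and $e$. By \eqref{eq:ray}, $\int_Gqr\le Cq(w_0)r(w_0)$ and
\[
\ell(\tau)\int_\tau^{\tau^*}\Bigl(1+\frac{r(\tau_1)}{r(\tau)}\Bigr)q(\tau_1)\tau_1^m\,d\tau_1\le C\,d\,q(\tau)(1+\tau)^m .
\]
Hence
\[
\int_Gq\min\{|b-b(w_0)|,r\}\le C\,d\,q(w_0)\alpha(w_0)+C\,d\int_Gq\Gamma\Bigl(1+\frac1{|w-w_0|}\Bigr)^m .
\]
Average over $w_0\in B_1\subset\R^{m+1}$ and recall that $\alpha\le\Gamma$. This gives \eqref{eq:L1}.

\step3 Since $\lambda\alpha\le dP\Gamma$ and $\mu(U)=|\Omega|$, \eqref{eq:split} and \eqref{eq:L1} give
\[
\As(u)\le C\,d\int_U\gamma\,d\mu\le C\,d\,|\Omega|^{1-1/p}\|\gamma\|_{L^p(\mu)} .
\]
If $p\ge2$, then $\gamma^p\le C\Theta(|\xi|,\gamma)$, and \eqref{eq:log} follows from Lemma \ref{lem:gamma}. If $p<2$, then for $0<\epsilon\le1$
\[
\gamma^p\le\epsilon^p|\xi|^p+C\epsilon^{p-2}\Theta(|\xi|,\gamma).
\]
When $0<\Delta(u)\le\|\nabla v\|_p^p$ we take $\epsilon^2=\Delta(u)/\|\nabla v\|_p^p$. When $\Delta(u)=0$ we have $\gamma=0$. In the remaining case it suffices to note that $\As(u)\le2\|v\|_1\le2d\|\nabla v\|_1$.

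\step4 For $p\le2$ the exponent is optimal for each $v$, by the lower bound in Theorem \ref{thm:stab}. For $p>2$ and $0<\epsilon<1$, consider the concave profile
\[
v(z):=\min\bigl\{1-|z|,\ \tfrac12+\epsilon(\tfrac12-|z|)\bigr\}\quad\text{for }|z|<1,
\]
extended by zero. Over $\{|z|<1/2\}$ its graph is a cone. Define $u$ by moving the vertex horizontally to the point above $(0,e_1/4)$. Then $u\in\Cv$ and $\Delta(u)\le C\epsilon^p$. The level sets with $t<1/2$ are not moved, while those with $\epsilon/8<t-1/2<\epsilon/4$ are moved by at least $1/16$. So $\As(u)\ge c\epsilon$. As $d$, $|\Omega|$ and $\|\nabla v\|_p$ are of order one, the exponent $1/p$ cannot be increased.
\end{proof}

The last proof rests on the fact that, across a thin neck, transferring mass between two separate components costs much less than sliding it.

\begin{proof}[Proof of Proposition \ref{prop:neck}]
Let $O=(0,1)$ and $R=1$. For $j\ge3$ put $x_j:=2^{-j^2}$ and $\epsilon_j:=2^{-j^3}\le x_{j+1}$, and define
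\[
\rho(x):=\inf_j\max\{|x-x_j|,\epsilon_j\},\qquad v(x,y):=(\rho(x)-|y|)^+ .
\]
The function $\rho$ is $1$-Lipschitz and $0<\rho(x)\le x$. It equals $\epsilon_j$ for $|x-x_j|\le\epsilon_j$, and it is at least $x_j/4$ on $(x_j/3,2x_j/3)$.

\step1 For $0\le s\le1$ let $u_2(s,y):=(s-2^{1/k}|y|)^+$. Let $u_1(s,\cdot)$ be the function with values in $[0,1]$ whose superlevel set at height $t\in(0,1)$ is $\{|y|^k<g(s,t)\}$, where
\[
g(s,t):=(1-t)^k-\tfrac12\bigl((s-t)^+\bigr)^k .
\]
Since $-\partial_tg\ge\frac k2(1-t)^{k-1}\ge|\partial_sg|$, we have $|\partial_su_1|\le1$ and $|\nabla_yu_1|\le2$. The distribution functions of $u_1(s,\cdot)$ and $u_2(s,\cdot)$ add up to that of $(1-|y|)^+$. Also, $u_2=0$ at $s=0$ and $u_1=u_2$ at $s=1$.

For $|x-x_j|\le\epsilon_j$ put $s:=1-|x-x_j|/\epsilon_j$ and
\[
u(x,y):=\epsilon_ju_1\Bigl(s,\frac{y-h}{\epsilon_j}\Bigr)+\epsilon_ju_2\Bigl(s,\frac{y-h'}{\epsilon_j}\Bigr),
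\]
where $(h,h')=(0,4e_1)$ for $x\ge x_j$ and $(h,h')=(4e_1,0)$ for $x<x_j$. Extend $u$ by $v(x,y)$ to the right of this interval and by $v(x,y-4e_1)$ to the left. Then $u\in\Cv$, with Lipschitz constant bounded independently of $j$. So $\Delta(u)\le\delta_j:=C\epsilon_j^{k+1}$. The support of any translate of $v$ misses either the left or the right part of $u$. Hence $\Mo(\delta_j)\ge c\,x_j^{k+2}$.

\step2 As $\Phi_\beta$ is non-decreasing in $\beta$, we may assume $0<\beta<1$. Constants may now depend on $\beta$. In the coordinates $(x,r)$ we have $G=\{0<r<\rho(x)\}$, $a=1$, $X=\partial_x$ and $Y=\partial_r$. A regular $\phi$ with $Q_\beta(\phi)\le\delta_j$ is locally Sobolev in $G$, and
\[
\int_0^1\!\int_0^{\rho}r^{k-1+2\beta}|\nabla\phi|^2\,dr\,dx\le C\delta_j .
\]
Let $\bar\phi(x):=2\int_{1/2}^1\phi(x,s\rho(x))\,ds$. Then $\int_0^1\rho^{k+2\beta}|\bar\phi'|^2\,dx\le C\delta_j$, and
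\[
\int_0^1\!\int_0^\rho r^{k-1}|\phi-\bar\phi|\,dr\,dx\le C\int_0^1\!\int_0^\rho r^k|\partial_r\phi|\,dr\,dx\le C\sqrt{\delta_j}\le C\epsilon_j .
\]
On $(2x_{j+1},1)$ we have $|x-x_i|\ge x/2$ for $i>j$. Therefore
\[
\int_{2x_{j+1}}^1\rho^{-k-2\beta}\,dx\le C\sum_{i\le j}\epsilon_i^{1-k-2\beta}+Cx_{j+1}^{1-k-2\beta}\le C\epsilon_j^{1-k-2\beta}.
\]
By the Cauchy--Schwarz inequality, $\bar\phi$ varies by at most $C\epsilon_j^{1-\beta}$ on this interval. The region $\{x<2x_{j+1}\}$ contributes at most $Cx_{j+1}^{k+2}$ to $\osc\phi$. In conclusion,
\[
\Phi_\beta(\delta_j)\le C\bigl(\epsilon_j^{1-\beta}+x_{j+1}^{k+2}\bigr)=o\bigl(x_j^{k+2}\bigr),
\]
and the assertion follows from Step 1.
\end{proof}

\begin{thebibliography}{CCDM}

\bibitem[Al]{Al} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 239--274.

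\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[BCF]{BCF} M. Barchiesi, F. Cagnetti and N. Fusco, \emph{Stability of the Steiner symmetrization of convex sets}, J. Eur. Math. Soc. \textbf{15} (2013), 1245--1278.

\bibitem[BCFP]{BCFP} M. Barchiesi, G. M. Capriani, N. Fusco and G. Pisante, \emph{Stability of P\'olya--Szeg\H{o} inequality for log-concave functions}, J. Funct. Anal. \textbf{267} (2014), 2264--2297.

\bibitem[BZ]{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. \textbf{384} (1988), 153--179.

\bibitem[BF]{BF} A. Burchard and A. Ferone, \emph{On the extremals of the P\'olya--Szeg\H{o} inequality}, Indiana Univ. Math. J. \textbf{64} (2015), 1447--1463.

\bibitem[CCDM]{CCDM} F. Cagnetti, M. Colombo, G. De Philippis and F. Maggi, \emph{Rigidity of equality cases in Steiner's perimeter inequality}, Anal. PDE \textbf{7} (2014), 1535--1593.

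\bibitem[Ca]{Ca} G. M. Capriani, \emph{The Steiner rearrangement in any codimension}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 517--548. Statements are numbered as in arXiv:1112.3845.

\bibitem[CCF]{CCF} M. Chleb\'ik, A. Cianchi and N. Fusco, \emph{The perimeter inequality under Steiner symmetrization: cases of equality}, Ann. of Math. \textbf{162} (2005), 525--555.

\bibitem[CEFT]{CEFT} A. Cianchi, L. Esposito, N. Fusco and C. Trombetti, \emph{A quantitative P\'olya--Szeg\H{o} principle}, J. Reine Angew. Math. \textbf{614} (2008), 153--189.

\bibitem[CF]{CF} A. Cianchi and N. Fusco, \emph{Steiner symmetric extremals in P\'olya--Szeg\H{o} type inequalities}, Adv. Math. \textbf{203} (2006), 673--728.

\bibitem[FMP]{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. \textbf{168} (2008), 941--980.

\bibitem[Li]{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

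\bibitem[Pe]{Pe} M. Perugini, \emph{Minimally singular functions and the rigidity problem for Steiner's perimeter inequality}, arXiv:2411.17633.

\bibitem[QFR]{Fr} \emph{Quantitative fractional rearrangement and sharp Faber--Krahn stability}, preprint (2026), arXiv:2612.21714.

\end{thebibliography}

\end{document}
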